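# Two slow components suffice: universal dynamics of a single front in FitzHugh–Nagumo-type systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirilus-Bruckner, van Heijster and Rademacher proved that a front in an Allen–Cahn equation coupled to three linear slow fields can move chaotically. We show that two slow fields suffice, and that they produce dynamics of every finite dimension. For any two distinct slow equations, a suitable polynomial coupling makes a return map of a single front approximate any prescribed smooth map of $\mathbb R^m$, with contraction in all other directions. In particular, the front speed can follow a hyperbolic chaotic attractor of arbitrarily large dimension. The number two is optimal: with one slow field and any analytic coupling, fronts converge to travelling waves.

## 1. Introduction

We study the system of [1], written in slow time (our $t$ is $\varepsilon^2t$ there):

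$$
\varepsilon^2U_t=\varepsilon^2U_{xx}+U-U^3-\varepsilon F(V),\qquad 
\tau_j\partial_tV_j=d_j^2\partial_x^2V_j+U-V_j,\quad j=1,\dots,N. \tag{1}
$$

Here $x\in\mathbb R$, $\tau_j,d_j>0$, $0<\varepsilon\ll1$ and $F\in C^\infty(\mathbb R^N)$.

### Previous results

For $N=2$ and affine $F$, the front dynamics contains a butterfly catastrophe [2] and a symmetric Bogdanov–Takens bifurcation with periodic motion [3]. The reduced equations there have dimension at most two, so they are not chaotic.

To my knowledge, the strongest result on (1) is the main theorem of [1]. It reduces the dynamics near a degenerate stationary front to a speed ODE of dimension at most $N$, and shows:

* **(a)** For $N=1$, every scalar singularity can be generated and unfolded.
* **(b)** For $N=3$, pairwise distinct $\tau_j$ and suitable quadratic $F$, there is Shil'nikov chaos. This extends to $N>3$ by adding passive components.

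Realization of prescribed dynamics in other parabolic problems goes back to Poláčik [4] and was developed by Vakulenko and coauthors [5, 6]. Those constructions use spatially varying coefficients or data, higher-dimensional domains, or many components or kinks. Ding, Liang and Xu [7] realize all circle flows by fronts in periodic media. Here the medium is the homogeneous line, there is one front, and the number of components is fixed.

### Setting

Let $\phi(z)=\tanh(z/\sqrt2)$ and $\langle u,v\rangle=\int uv\,dz$. Write a front as

$$
U(x,t)=\phi(z)+\varepsilon^{3/4}u(z,t),\qquad z=\frac{x-a(t)}{\varepsilon},\qquad \langle u,\phi'\rangle=0,
$$

and regard $V$ as a function of $y=x-a(t)$. By the implicit function theorem, the orthogonality condition determines the position $a$ whenever $U$ is uniformly close to a translate of $\phi(\cdot/\varepsilon)$. We call $c=\dot a$ the *speed* and $(u,V)$ the *shape*.

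Let $X$ be the closure of the bounded Lipschitz functions in the Hölder space $C_b^{1/2}(\mathbb R,\mathbb R^N)$. The shape space is

$$\mathcal X=\{u\in BUC^1(\mathbb R):\langle u,\phi'\rangle=0\}\times X .$$

Products carry the maximum norm. System (1) induces a local semiflow $\Phi^\varepsilon_t$ on shapes, whose equilibria are the uniformly travelling fronts. We give $C^\infty(\mathbb R^N)$ the topology of locally uniform convergence of all derivatives. Every nonempty open subset then contains polynomials.

### New results

**Theorem A (universality).** Suppose that the pairs $(\tau_j,d_j)$ are not all equal; $N=2$ is allowed. Let $m,r\ge1$, $\delta>0$ and $f\in C^\infty(\mathbb R^m,\mathbb R^m)$. Then there are a Banach space $\mathcal W$, an affine isomorphism $\Psi$ of $\mathbb R^m\times\mathcal W$ onto a hyperplane in $\mathcal X$, and a nonempty open set $\mathcal F\subset C^\infty(\mathbb R^N)$ with the following property.

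For $F\in\mathcal F$ and $0<\varepsilon<\varepsilon_0(F)$, the semiflow has a transverse return map $\mathcal R=\Psi^{-1}\Phi^\varepsilon_{T(\cdot)}\Psi$ on the unit ball $B$, and

$$
\big\|\mathcal R(\zeta,w)-(f(\zeta),0)\big\|_{C^r(B)}<\delta .
$$

The return time $T$ is smooth and bounded. For some fixed $t_0\in(0,\inf T)$, an orbit starting in $\Psi(B)$ does not meet $\Psi(B)$ at any time in $[t_0,T+t_0]$ other than $T$.

**Corollary B (arbitrary attractors for the speed).** Under the same assumption, let $h$ be a smooth diffeomorphism of a closed manifold $M$, and let $r\ge 1$. For a nonempty open set of couplings $F$ and all small $\varepsilon$, there is a compact invariant set $\mathcal A\subset\mathcal X$ such that:

1. $\mathcal A$ attracts a neighbourhood exponentially.
2. The flow on $\mathcal A$ is conjugate to a suspension flow over a diffeomorphism $\tilde h$, which lies in a prescribed $C^r$-neighbourhood of $h$.
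3. The speed $c(\cdot)$ determines the solution in $\mathcal A$. Hence the time shift on the set of speed functions is conjugate to the same suspension.

For example, let $h$ be a product of $n$ cat maps on $\mathbb T^{2n}$. By structural stability, $\tilde h$ is Anosov and conjugate to $h$. Thus, already for $N=2$, the speed can have positive entropy on an attractor of dimension $2n+1$ with $n$ expanding directions. Every hyperbolic attractor of a diffeomorphism is obtained in the same way.

**Theorem C (optimality).** Suppose that $(\tau_j,d_j)=(\tau,d)$ for all $j$; this includes $N=1$. Put

$$
v_*(c)=\frac{c\tau}{\sqrt{4d^2+c^2\tau^2}},\qquad \Gamma_0(c)=F\big(v_*(c),\dots,v_*(c)\big)-\tfrac{\sqrt2}{3}c .
$$

Assume that $\Gamma_0$ does not vanish identically on any interval, which is automatic for analytic $F$. Then for every $R$ and all $0<\varepsilon<\varepsilon_0(F,R)$, every shape of norm at most $R$ converges, as $t\to\infty$, to a uniformly travelling front.

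Compared with (b), the number of slow fields drops to the minimum, the $\tau_j$ need not be distinct, and attractors of every dimension replace one three-dimensional scenario. Theorem C is a global counterpart of the local statement (a). The price in Theorem A is that we do not bound the degree of $F$, whereas [1] uses a quadratic coupling.

### Method

A travelling front has too few eigenvalues for such dynamics, so we use its continuous spectrum as a memory. A linear coupling makes the speed oscillate. A localized nonlinearity reads and modifies the memory once per oscillation, and many such steps compose to the prescribed map.

Universality through rescaled iterates is Turaev's notion [8]; see also [9]. Lemma 4 is inspired by pole assignment with periodic output feedback [10]. Sums of ridge functions are used for realization problems in [5]. The function $\lambda E(\lambda)$ in §3 is the Evans function of [2].

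## 2. The sharp-interface limit

Fix a reference speed $c_0$ and put

$$
L=\partial_z^2+1-3\phi^2,\qquad D_j=d_j^2/\tau_j,\qquad A=\operatorname{diag}\big(D_j\partial_y^2+c_0\partial_y-\tau_j^{-1}\big).
$$

Let $\mathbf t=(\tau_j^{-1})_j$ and $\chi=\min_j\tau_j^{-1}$. Substitution in (1) gives

$$
\begin{aligned}
\varepsilon^2u_t&=Lu+\varepsilon^{1/4}\big[c(\phi'+\varepsilon^{3/4}u_z)-\mathcal N\big],\\
V_t&=AV+(c-c_0)V_y+(\phi+\varepsilon^{3/4}u)(y/\varepsilon)\,\mathbf t,
\end{aligned}\tag{2}
$$

where

$$
\mathcal N=F(V(\varepsilon z))+3\varepsilon^{1/2}\phi u^2+\varepsilon^{5/4}u^3,\qquad 
c=\frac{\langle\mathcal N,\phi'\rangle}{\langle\phi'+\varepsilon^{3/4}u_z,\phi'\rangle}.
$$

This value of $c$ makes the bracket in (2) orthogonal to $\phi'$.

We say that maps converge *smoothly* if they and their derivatives of each order are bounded and converge uniformly on bounded sets. We have $\int\phi'=2$, $\int\phi'^2=2\sqrt2/3$, and $|g(\varepsilon z)-g(0)|\le\|g\|_X|\varepsilon z|^{1/2}$ for $g\in X$. Hence $c\to\hat F(V|_{y=0})$ smoothly on $\mathcal X$, where $\hat F=3F/\sqrt2$. The limit problem is

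$$
V_t=AV+(c-c_0)V_y+\operatorname{sgn}(y)\,\mathbf t,\qquad c=\hat F(V|_{y=0}). \tag{3}
$$

Denote its semiflow by $\Phi^0_t$.

We use mild solutions and standard analytic semigroup theory [11]. The operator $A$ generates a strongly continuous analytic semigroup on $X$, and the heat kernel gives

$$
\begin{gathered}
\|e^{tA}g\|_X\le e^{-\chi t}\|g\|_X,\qquad \|e^{tA}g_y\|_X\lesssim t^{-1/2}e^{-\chi t}\|g\|_X,\\
\|e^{tA}g\|_X\lesssim(1+t^{-3/4})e^{-\chi t}\min(\|g\|_{L^1},\|g\|_\infty).
\end{gathered}\tag{4}
$$

The spectrum of $L$ is $\{0,-3/2\}\cup(-\infty,-2]$, and its kernel is $\mathbb R\phi'$. So for $\langle g,\phi'\rangle=0$,

$$
\|e^{tL}g\|_{C^1}\lesssim e^{-t}\min\big(\|g\|_{C^1},(1+t^{-1/2})\|g\|_\infty\big). \tag{5}
$$

By analyticity, (5) also holds after applying $t^k\partial_t^k$ to the semigroup. So does (4), up to constants, on bounded time intervals.

We repeatedly use the uniform implicit function theorem in the following form.

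> **(P)** Suppose $\mathcal T_n(Z,\lambda)\to\mathcal T(Z,\lambda)$ smoothly. Let $Z(\lambda)$ be a bounded smooth family of fixed points of $\mathcal T$ along which $(I-D_Z\mathcal T)^{-1}$ is uniformly bounded. Then $\mathcal T_n$ has fixed points $Z_n(\lambda)\to Z(\lambda)$ smoothly.

All our limit operators are Volterra operators with kernels $O(t^{-3/4})$. For these, the bound on the inverse follows from the singular Gronwall inequality.

**Lemma 1.** Let $0<T_0<T_1$. For bounded sets of initial shapes and small $\varepsilon$, solutions of (2) exist globally and are bounded uniformly in $t\geq0$ and $\varepsilon$. Moreover,

$$\Phi^\varepsilon_T(u_0,V_0)\longrightarrow(0,\Phi_T^0V_0)$$

smoothly in $(T,u_0,V_0)\in[T_0,T_1]\times\mathcal X$. In the same sense, $\Phi^0$ depends continuously on $F$.

*Proof.* Duhamel's formula in the fixed frame gives

$$\|\Phi_t^0V_0\|_X\le e^{-\chi t}\|V_0\|_X+C_*, \tag{6}$$

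with $C_*$ independent of the path $a(\cdot)$. In particular, (3) has global solutions.

Put $t=Ts$ with $s\in[0,1]$, and write $u=e^{TsL/\varepsilon^2}u_0+\hat u$. The first term and its derivatives in $(T,u_0)$ are bounded uniformly in $\varepsilon$. Duhamel's formula turns (2) into a fixed point problem for $(\hat u,V)\in C([0,1],\mathcal X)$.

By (5), the kernel $\varepsilon^{-2}e^{tL/\varepsilon^2}$ has uniformly bounded $L^1$ norm in time as a map from $BUC$ to $BUC^1$, on functions orthogonal to $\phi'$. So the $\hat u$-component of the operator is $O(\varepsilon^{1/4})$, together with its derivatives. The $V$-component converges smoothly to the operator for (3). This follows from (4), the convergence of $c$, and $\|\phi(\cdot/\varepsilon)-\operatorname{sgn}\|_{L^1}=O(\varepsilon)$.

Now (P) gives the convergence, and also the dependence on $F$. By (6), $\Phi^\varepsilon_1$ maps any fixed sufficiently large ball into itself for small $\varepsilon$. This gives the global bounds. ∎

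## 3. An oscillator with memory

Let $\bar V=\int_0^\infty e^{sA}(\operatorname{sgn}\cdot\,\mathbf t)\,ds$, the bounded solution of $A\bar V+\operatorname{sgn}(y)\mathbf t=0$. Its derivative $b=\bar V'$ is given by

$$
b_j(y)=\frac2{\tau_j}\int_0^\infty\frac{\exp\big(-s/\tau_j-(y+c_0s)^2/(4D_js)\big)}{\sqrt{4\pi D_js}}\,ds .
$$

Each $b_j$ is a continuous, piecewise exponential Green's function, so $b\in X$. Define

$$C_jv=v_j(0)/b_j(0),\qquad\kappa_j=\tau_j^{-1}+c_0^2/(4D_j).$$

Then $C_je^{tA}b=\operatorname{erfc}\sqrt{\kappa_jt}$. For $\operatorname{Re}\lambda>-\chi$ it follows that

$$
C_j(\lambda-A)^{-1}b=G_j(\lambda):=\frac1\lambda\Big(1-\frac1{\sqrt{1+\lambda/\kappa_j}}\Big).
$$

For real $\alpha_j$, put $A_0=A+b\sum_j\alpha_jC_j$ and $E=1-\sum_j\alpha_jG_j$. With $R_\lambda=(\lambda-A)^{-1}$,

$$
(\lambda-A_0)^{-1}=R_\lambda+E(\lambda)^{-1}R_\lambda b\sum_j\alpha_jC_jR_\lambda . \tag{7}
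$$

So the spectrum of $A_0$ in $\operatorname{Re}\lambda>-\chi$ consists of the zeros of $E$. A simple zero is an algebraically simple eigenvalue, with eigenvector $R_\lambda b$.

In §§3–5 the pairs $(\tau_j,d_j)$ are not all equal. Choose an index with maximal $\tau_j$ and a second index with a different pair. For small $c_0\neq0$, after relabelling these two indices, we have

$$\kappa_1<\kappa_2,\qquad \kappa_1<\tfrac54\chi .$$

Fix such a $c_0$. Take $\alpha_j=0$ for $j>2$, and write $C=(C_1,C_2)$.

**Lemma 2.** There are $\omega>0$ and $\alpha_1<0<\alpha_2$, with $\alpha_1+\alpha_2>2\kappa_2$, such that:

1. The only zeros of $E$ in $\mathbb C\setminus(-\infty,-\kappa_1]$ are simple zeros at $\pm i\omega$. The boundary values of $E$ on the cut do not vanish.
2. $G_1(i\omega)$ and $G_2(i\omega)$ are linearly independent over $\mathbb R$.
3. The residues of $(G_1-G_2)/E$ at $\pm i\omega$ have nonzero sum.

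*Proof.* With $s_j=1/\kappa_j$,

$$G_j=\tfrac12s_j-\tfrac38s_j^2\lambda+\tfrac5{16}s_j^3\lambda^2-\tfrac{35}{128}s_j^4\lambda^3+\cdots .$$

The conditions $\operatorname{Re}E(i\omega)=0$ and $\omega^{-1}\operatorname{Im}E(i\omega)=0$ form a real linear system for $\alpha$. As $\omega\to0$ it tends to

$$\textstyle\sum\alpha_js_j=2,\qquad\sum\alpha_js_j^2=0.$$

This system is nonsingular, with solution $\gamma(-\kappa_1^2,\kappa_2^2)$, where $\gamma=2/(\kappa_2-\kappa_1)$. The entries of the solution sum to $2(\kappa_1+\kappa_2)$. For small $\omega$ we therefore obtain $E(\pm i\omega)=0$, the inequalities, and assertion 2.

At the limiting value of $\alpha$,

$$
\frac{G_1-G_2}{E}=\frac{\frac12(s_1-s_2)\big(1-\frac34(s_1+s_2)\lambda+\cdots\big)}{\frac5{16}\gamma(s_1-s_2)\lambda^2\big(1-\frac78(s_1+s_2)\lambda+\cdots\big)} .
$$

Its residue at $0$ is $(s_1+s_2)/(5\gamma)\ne0$. Integration over a fixed small circle gives assertion 3 for small $\omega$.

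For assertion 1, note that $E\to1$ at infinity. Follow $\arg E$ along $\lambda=-s+i0$ as $s$ decreases from $\infty$. For $s>\kappa_j$,

$$G_j(-s+i0)=-s^{-1}\big(1+i(s/\kappa_j-1)^{-1/2}\big).$$

For $s>\kappa_2$ we have $\operatorname{Re}E=1+(\alpha_1+\alpha_2)/s>0$, and the argument goes from $0$ to $\pi/2$. The small half-circle above $-\kappa_2$ adds $\pi/2$. For $\kappa_1<s<\kappa_2$ we have $\operatorname{Im}E<0$, and the argument goes from $\pi$ to $3\pi/2$. The half-circle above $-\kappa_1$ adds $\pi/2$.

By symmetry the total change along the boundary is $4\pi$. So there are exactly two zeros. ∎

Fix these parameters and put $P=2\pi/\omega$. By assertion 2, $C$ maps the real two-dimensional centre space of $A_0$ isomorphically onto $\mathbb R^2$. Choose $\mathbf e'$ in this space with $C\mathbf e'=Cb=(1,1)$, and set $\mathbf e=-A_0\mathbf e'/\omega$. Then

$$v^*(t):=e^{tA_0}\mathbf e=\mathbf e\cos\omega t+\mathbf e'\sin\omega t .$$

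Define functionals $\ell,\ell'$ by $Cv=(\ell v)C\mathbf e+(\ell'v)C\mathbf e'$. In particular $\ell b=0$, so $\ell$ is a nonzero multiple of $C_1-C_2$. Put

$$
Y=\ker\ell',\qquad \Pi=I-\mathbf e'\ell',\qquad S=\Pi e^{PA_0}|_Y,\qquad p=\Pi e^{PA_0}b .
$$

**Lemma 3.** There are $\ell_\infty\in Y^*$, $C_0\ne0$, and $\theta,\rho\in(0,1)$ with $\theta^{5/4}<\rho$, such that

$$
S\mathbf e=\mathbf e,\quad \ell_\infty S=\ell_\infty,\quad \ell\mathbf e=\ell_\infty\mathbf e=1,\quad \ell_\infty p\ne0,\quad \|S^k-\mathbf e\ell_\infty\|=O(\theta^k). \tag{8}
$$

If $Q$ is a polynomial with $Q(\lambda)\sim(1-\lambda/\rho)^n$ as $\lambda\to\rho$, then, as $k\to\infty$,

$$
\ell S^kQ(S)p=Q(1)\,\ell_\infty p+\big(C_0\Gamma(n+\tfrac32)+o(1)\big)\rho^kk^{-n-3/2}. \tag{9}
$$

*Proof.* Choose $\chi'\in(\frac45\kappa_1,\chi)$, and set $\theta=e^{-\chi'P}$ and $\rho=e^{-\kappa_1P}$. Since $e^{PA_0}\mathbf e'=\mathbf e'$, we have $S^k=\Pi e^{kPA_0}|_Y$. Let $\ell_\infty$ be the $\mathbf e$-coordinate of the spectral projection onto the centre space. Then (7) and Lemma 2 give all of (8) except $\ell_\infty p\neq0$.

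Let $K(t)=\ell e^{tA_0}b$, so that $\ell S^kp=K((k+1)P)$. By (7), the Laplace transform $\hat K$ is a nonzero real multiple of $(G_1-G_2)/E$. It is bounded near the cut and is $O(|\lambda|^{-3/2})$ at infinity. Deforming the inversion contour onto the cut gives

$$
\ell S^kp=K_\infty+\int_{\kappa_1}^\infty e^{-(k+1)Ps}\mu(s)\,ds,\qquad \mu(s)=-\pi^{-1}\operatorname{Im}\hat K(-s+i0).
$$

Here $K_\infty$ is the sum of the two residues. Thus $\ell_\infty p=K_\infty\ne0$.

For $\kappa_1<s<\kappa_2$, the value $G_2(-s)$ is real, and

$$
\operatorname{Im}\frac{G_1-G_2}{E}=\frac{\big(1-(\alpha_1+\alpha_2)G_2\big)\operatorname{Im}G_1}{|E|^2}.
$$

Since $G_2$ is the Laplace transform of a positive function, $G_2(-\kappa_1)>G_2(0)=1/(2\kappa_2)$. So the first factor in the numerator is nonzero at $s=\kappa_1$. Hence $\mu(s)\sim\mu_0(s-\kappa_1)^{1/2}$ with $\mu_0\ne0$.

Inserting $Q(S)$ multiplies $K_\infty$ by $Q(1)$ and the integrand by $Q(e^{-Ps})\sim P^n(s-\kappa_1)^n$. Watson's lemma gives (9), with $C_0=\rho\mu_0P^{-3/2}$. ∎

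## 4. A universal family of maps

For $\psi\in C^\infty(\mathbb R)$ define

$$H_\psi:Y\to Y,\qquad H_\psi(\xi)=S\xi+\psi(\ell\xi)\,p .$$

This section uses only Lemma 3.

A *word* is a finite product of the linear maps $M_g=S+gp\ell$, $g\in\mathbb R$. By induction, a word $W$ of length $n$ satisfies

$$
\ell W=\ell Q(S),\qquad Wp=R(S)p,\qquad W\mathbf e=\mathbf e+\tilde R(S)p, \tag{10}
$$

where $Q,R$ are monic polynomials of degree $n$ and $\tilde R$ is a polynomial.

Let $\mathcal Z$ be the space of vectors $z=a\mathbf e+Q(S)p$, with $a\in\mathbb R$ and $Q$ a polynomial. By (9):

> **(∗)** If $Q\ne0$, then for each constant $\beta$ we have $\ell S^kz\ne\beta$ for all large $k$.

Consequently $z$ determines $(a,Q)$, and no nonzero $z\in\mathcal Z$ is annihilated by all the $\ell S^k$.

**Lemma 4 (steering).** Let $Z\subset\mathcal Z$ be a finite-dimensional subspace, $\beta\in Z^*$, and $\lambda\in\{\ell,\ell_\infty\}$. Then there is a word $W$ with $\lambda W|_Z=\beta$.

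*Proof.* For $g=1/\ell_\infty p$ we have $\ell_\infty M_g=\ell+\ell_\infty$. So it suffices to treat $\lambda\in\{\ell,\ell+\ell_\infty\}$.

For some $n$, the map $z\mapsto(\ell S^tz)_{0\le t<n}$ is injective on $Z$. A left inverse provides $z_0,\dots,z_{n-1}\in Z$ with

$$z=\sum_{t<n}(\ell S^tz)z_t\qquad(z\in Z).$$

For a large integer $k$, define

$$
\gamma_t=\beta(z_t)-\lambda S^{k+n}z_t,\qquad \lambda_n=\lambda S^k,\qquad \lambda_t=\lambda_{t+1}S+\gamma_t\ell\quad(0\le t<n).
$$

Then $\lambda_0=\lambda S^{k+n}+\sum_t\gamma_t\ell S^t$, which equals $\beta$ on $Z$.

With $\tilde z_t=\sum_{t<s<n}(\ell S^{s-t-1}p)z_s$, the same recursion gives

$$
\lambda_{t+1}p=\lambda S^k\big(S^{n-t-1}p-S^n\tilde z_t\big)+\beta(\tilde z_t).
$$

The polynomial associated with the vector in parentheses has coefficient $1$ in degree $n-t-1$. By (∗) and $\ell_\infty S=\ell_\infty$, all the numbers $\lambda_{t+1}p$ are therefore nonzero for large $k$.

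Set $g_t=\gamma_t/(\lambda_{t+1}p)$. Then $\lambda_t=\lambda_{t+1}M_{g_t}$, and $W=S^kM_{g_{n-1}}\cdots M_{g_0}$ is the required word. ∎

**Lemma 5 (recovery after a pause).** Let $Q_1,\dots,Q_m$ and $R_1,\dots,R_m$ be two linearly independent families of polynomials, with $R_j(1)=0$. For large $k$, the matrix $\big(\ell Q_i(S)S^kR_j(S)p\big)_{i,j}$ is invertible, and its inverse has norm $o(\theta^{-5k/4})$.

*Proof.* After changes of basis independent of $k$, we may assume that $Q_i\sim(1-\lambda/\rho)^{a_i}$ and $R_j\sim(1-\lambda/\rho)^{a'_j}$ at $\rho$, with distinct $a_i$ and distinct $a'_j$. By (9), the entries are

$$C_0\rho^kk^{-3/2}\cdot k^{-a_i}\big(\Gamma(a_i+a'_j+\tfrac32)+o(1)\big)k^{-a'_j}.$$

Andréief's identity gives

$$
\det\big(\Gamma(a_i+a'_j+\tfrac32)\big)=\int_{0<x_1<\dots<x_m}\det(x_l^{a_i})\det(x_l^{a'_j})\prod_l x_l^{1/2}e^{-x_l}\,dx .
$$

By Descartes' rule of signs, neither determinant in the integrand vanishes on this connected domain. So the integral is nonzero. The inverse is therefore bounded by $\rho^{-k}$ times a power of $k$, and $\rho>\theta^{5/4}$. ∎

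**Proposition 6.** Given $f,r,\delta$ as in Theorem A, there are $\psi\in C_c^\infty(\mathbb R)$, an integer $q$, a Banach space $Y'$, and an affine isomorphism $\Theta:\mathbb R^m\times Y'\to Y$ such that, on the unit ball $B'$,

$$\|\Theta^{-1}H_\psi^q\Theta(\zeta,w)-(f(\zeta),0)\|_{C^r(B')}<\delta .$$

The sets $\ell H_\psi^j\Theta(B')$, $0\le j<q$, lie in pairwise disjoint compact intervals.

*Proof.* By approximation we may assume that $f$ is a polynomial map. Powers of linear forms span the polynomials, so

$$f(\zeta)=\sum_{\nu=1}^nf_\nu(\mathbf n_\nu\cdot\zeta)$$

with $\mathbf n_\nu\in\mathbb R^m$ and polynomial maps $f_\nu:\mathbb R\to\mathbb R^m$. In Steps 1–3 we allow a different function $\psi$ at each iteration.

*Step 1: the linear connections.* Let $J=m+nm$, and consider

$$
\mathcal H=S^k\circ W_{J+1}\circ H_{\varphi_J}\circ W_J\circ\cdots\circ H_{\varphi_1}\circ W_1
$$

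with words $W_i$. Label the indices $m<i\le J$ by pairs $(\nu,l)$, where $\nu\le n$ and $l\le m$.

Let $\xi$ be the initial state, and let $u_j$ be the value returned by $\varphi_j$. The state just after $W_i$ is $\Omega_i\xi+\sum_{j<i}u_jp_{ij}$, where

$$\Omega_i=W_iSW_{i-1}\cdots SW_1,\qquad p_{ij}=W_iSW_{i-1}\cdots SW_{j+1}p .$$

The vectors $\Omega_i\mathbf e$ and $p_{ij}$, $j<i$, are the images under $W_i$ of vectors in $\mathcal Z$ determined by the earlier words. Those vectors are linearly independent by (10): the first has $\mathbf e$-coefficient $1$, while the others have $\mathbf e$-coefficient $0$ and polynomials of distinct degrees.

Lemma 4 therefore lets us choose $W_1,\dots,W_J$ successively so that

$$
\ell\Omega_i\mathbf e=0,\qquad 
\ell p_{ij}=\begin{cases}(\mathbf n_\nu)_j&\text{if } i=(\nu,l)\text{ and }j\le m,\\0&\text{otherwise.}\end{cases}
$$

Write $\Omega=\Omega_{J+1}$ and $p_j=p_{J+1,j}$. In the same way, choose $W_{J+1}$ so that

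$$\ell_\infty\Omega\mathbf e=0,\qquad \ell_\infty p_j=0\quad(j\le J). \tag{11}$$

The words are now fixed, independently of $k$. Put $\ell_i=\ell\Omega_i$ and $\mathcal L=(\ell_1,\dots,\ell_m):Y\to\mathbb R^m$. Note that $\mathcal L\mathbf e=0$.

*Step 2: the nonlinear steps.* Let $\Lambda=\theta^{-k/4}$, which tends to infinity with $k$. By (8) and (11),

$$S^k=\mathbf e\ell_\infty+O(\Lambda^{-4}),\qquad S^kp_j=O(\Lambda^{-4}).$$

Let $\mathsf M_\nu$ be the matrix with columns $\mathcal LS^kp_{(\nu,l)}$, $l\le m$. Lemma 5 applies to it. Indeed, the polynomials in (10) have distinct degrees within each family, and $R(1)=0$ by (11). Thus $\|\mathsf M_\nu^{-1}\|=o(\Lambda^5)$. In particular $\mathcal L$ is onto; fix a right inverse $\mathcal J$.

Choose

$$
\varphi_i(s)=\Lambda^3s\quad(i\le m),\qquad \varphi_{(\nu,l)}(s)=\big[\mathsf M_\nu^{-1}f_\nu(\Lambda^{-3}s)\big]_l .
$$

Step 1 gives the exact formula

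$$
\begin{aligned}
\mathcal H(\xi)={}&S^k\Omega\xi+\Lambda^3\sum_{i\le m}(\ell_i\xi)S^kp_i\\
&+\sum_{\nu,l}\big[\mathsf M_\nu^{-1}f_\nu\big(\mathbf n_\nu\cdot\mathcal L\xi+\Lambda^{-3}\ell_{(\nu,l)}\xi\big)\big]_l\,S^kp_{(\nu,l)} .
\end{aligned}\tag{12}
$$

*Step 3: rescaling.* Use the coordinates $\xi=\mathcal J\zeta+\Lambda w$, with $w\in Y':=\ker\mathcal L$. The following estimates hold in $C^r$ on bounded sets of $(\zeta,w)$.

The first term in (12) is $\mathbf e\,\ell_\infty\Omega\xi+O(\Lambda^{-3})$. The second is $O(\Lambda^{-1})$. Since $\Lambda^{-3}\ell_{(\nu,l)}\xi=O(\Lambda^{-2})$, the third is $\Xi(\zeta)+o(\Lambda^{-1})$, where

$$
\Xi(\zeta)=\sum_{\nu,l}\big[\mathsf M_\nu^{-1}f_\nu(\mathbf n_\nu\cdot\zeta)\big]_lS^kp_{(\nu,l)},\qquad \Xi=o(\Lambda),\qquad \mathcal L\Xi=f .
$$

The coordinates of the image are $\zeta'=\mathcal L\mathcal H(\xi)$ and $w'=\Lambda^{-1}(\mathcal H(\xi)-\mathcal J\zeta')$. Hence

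$$\zeta'=f(\zeta)+o(1),\qquad w'=\mathsf Nw+o(1),\qquad \mathsf N=\mathbf e\,\ell_\infty\Omega|_{Y'} .$$

By (11), $\mathsf N^2=0$. Give $Y'$ the equivalent norm $\|w\|+2\delta^{-1}\|\mathsf Nw\|$, which does not depend on $k$. In this norm $\|\mathsf N\|\le\delta/2$. So $\mathcal H$ satisfies the required estimate for all large $k$.

*Step 4: a single function $\psi$.* Write $\mathcal H=H_{\psi_{q-1}}\circ\cdots\circ H_{\psi_0}$, where $q\to\infty$ with $k$. Let $\lambda=e^{2\pi i/q}$. By (8), for large $q$ the operator $\lambda-S$ is invertible, and

$$\ell(\lambda-S)^{-1}p=\frac{\ell_\infty p}{\lambda-1}+O(1)\ne0 .$$

For $\gamma\in\mathbb C$, the $q$-periodic sequences

$$\bar\xi_j=\operatorname{Re}\big(\gamma\lambda^j(\lambda-S)^{-1}p\big),\qquad\bar u_j=\operatorname{Re}(\gamma\lambda^j)$$

satisfy $\bar\xi_{j+1}=S\bar\xi_j+\bar u_jp$. For $\gamma$ outside finitely many lines, the numbers $\ell\bar\xi_0,\dots,\ell\bar\xi_{q-1}$ are distinct. Fix such a $\gamma$.

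Let $R$ bound $|\ell\xi|$ at the initial and all intermediate states of $\mathcal H$, for initial coordinates in $B'$. Choose $\iota_0>0$ so small that the intervals $\ell\bar\xi_j+\iota_0[-R,R]$ are disjoint. Then choose $\psi\in C_c^\infty$ with

$$\psi(\ell\bar\xi_j+\iota_0s)=\bar u_j+\iota_0\psi_j(s)\qquad(|s|\le R,\ 0\le j<q).$$

For $|\ell\xi|\le R$ we have $H_\psi(\bar\xi_j+\iota_0\xi)=\bar\xi_{j+1}+\iota_0H_{\psi_j}(\xi)$. So $\Theta(\zeta,w)=\bar\xi_0+\iota_0(\mathcal J\zeta+\Lambda w)$ has the required properties. ∎

## 5. Proofs of Theorem A and Corollary B

### Proof of Theorem A

Take $\psi,q,\Theta$ from Proposition 6. We construct $F$ so that one oscillation of the front approximates $H_\psi$.

Fix $\beta\in C_c^\infty(0,1)$ with $\beta\geq0$ and $\int\beta=1$. For small $\sigma$, let $\beta_\sigma$ be the $P$-periodic extension of $\sigma^{-1}\beta(t/\sigma)$. Use polar coordinates $(\ell v,\ell'v)=\varrho(\cos\vartheta,\sin\vartheta)$, which are functions of $Cv$. For small $\iota>0$, the formula

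$$
g(Cv)=\alpha\cdot Cv+\iota\,\beta_\sigma(\vartheta/\omega)\,\psi\big((\varrho-1)/\iota\big)
$$

defines a smooth function $g$ on $\mathbb R^2$. For $\eta>0$ define the coupling by

$$
\hat F(V)=c_0+\eta\,g\Big(\frac{V_1-\bar V_1(0)}{\eta\,b_1(0)},\frac{V_2-\bar V_2(0)}{\eta\,b_2(0)}\Big). \tag{13}
$$

With $V=\bar V+\eta v$, equation (3) becomes

$$v_t=Av+g(Cv)(b+\eta v_y). \tag{14}$$

First let $\eta=0$ and fix $\sigma$. Put $v=v^*(t)+\iota\xi(t)$, with $\xi(0)=\xi_0\in Y$, and let $\ell^t=\cos(\omega t)\ell+\sin(\omega t)\ell'$. As $\iota\to0$ we have $\vartheta\to\omega t$ and $(\varrho-1)/\iota\to\ell^t\xi$ smoothly. By (P), $\xi$ converges smoothly to the solution of

$$\dot\xi=A_0\xi+\beta_\sigma(t)\psi(\ell^t\xi)\,b. \tag{15}$$

On $[P/4,7P/4]$, the curve $(\ell v,\ell'v)$ is therefore $C^1$-close to $(\cos\omega t,\sin\omega t)$. In this window it crosses the half-line $\{\ell'v=0,\ \ell v>0\}$ exactly once, transversally and at a time near $P$. We call the resulting map of the hyperplane $\{\ell'v=0\}$ the *lap map*.

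Write the crossing time as $P+\iota s$. The crossing condition is

$$\iota^{-1}\sin(\omega\iota s)+\ell'\xi(P+\iota s)=0,$$

which becomes $\omega s=-\ell'\xi(P)$ in the limit. So in the coordinate $(v-\mathbf e)/\iota$, the lap map converges smoothly to

$$\xi_0\mapsto\xi(P)+\omega s\,\mathbf e'=\Pi\xi(P),$$

where $\xi$ solves (15).

Next let $\sigma\to0$ in (15). On $[0,\sigma]$, the function $n(t)=\ell^t\xi(t)$ solves

$$
n(t)=\ell^te^{tA_0}\xi_0+\int_0^t\big(\ell^te^{(t-s)A_0}b\big)\beta_\sigma(s)\psi(n(s))\,ds .
$$

The factor in parentheses tends uniformly to $\ell b=0$. Also $\|\ell^te^{tA_0}-\ell\|_{X^*}=O(t^{1/4})$. This holds because $\|e^{tA_0}-e^{tA}\|=O(t)$, and because $|(e^{tA}\xi_0-\xi_0)(0)|\lesssim t^{1/4}\|\xi_0\|_X$ by Hölder continuity.

After rescaling $[0,\sigma]$ to $[0,1]$, (P) shows that $n\to\ell\xi_0$ smoothly in $\xi_0$. Consequently

$$\Pi\xi(P)\longrightarrow\Pi e^{PA_0}\big(\xi_0+\psi(\ell\xi_0)b\big)=H_\psi(\xi_0)$$

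smoothly.

Now fix a ball in $Y$ that contains a unit neighbourhood of all the sets $H_\psi^j\Theta(B')$, $j\le q$. Make the following choices in order.

1. Choose $\sigma$, and then $\iota$, so that the lap map for $\eta=0$ is as close to $H_\psi$ as required, in $C^r$ on this ball.
2. Choose $\eta$ small. By (4) and (P), the semiflow of (14) converges smoothly as $\eta\to0$.
3. Choose a small neighbourhood $\mathcal F$ of the coupling (13), using Lemma 1.
4. For $F\in\mathcal F$, take $\varepsilon$ small, again using Lemma 1.

At each stage the unique transverse crossing persists, and the lap map changes arbitrarily little in $C^r$. In the coordinates $(u,V)=(u,\bar V+\eta(\mathbf e+\iota\xi))$, with $\|u\|\le1$, the lap map of (2) is thus arbitrarily $C^r$-close to

$$(u,\xi)\mapsto(0,H_\psi\xi).$$

Let $\mathcal W$ be the product of $Y'$ and the space of $u$'s, and set

$$\Psi(\zeta,(w,u))=\big(u,\ \bar V+\eta(\mathbf e+\iota\Theta(\zeta,w))\big).$$

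The $q$-th iterate of the lap map is the required $\mathcal R$.

Finally, the windows of the $q$ laps cover $[P/4,T+P/4]$. The intermediate crossings miss $\Psi(B)$, by the last assertion of Proposition 6. So we may take $t_0=P/4$. ∎

### Proof of Corollary B

Embed $M$ in the open unit ball of $\mathbb R^m$. Let $\varpi$ be a smooth retraction of a tubular neighbourhood onto $M$. Choose $f$ equal to $h\circ\varpi$ near $M$, and apply Theorem A with $r+1$. Identify $\mathbb R^m$ with $\mathbb R^m\times\{0\}$, and put $\varpi(\zeta,w)=\varpi(\zeta)$.

*The invariant manifold.* For $x\in M$ and $\nu\in B$ define

$$
G(x,\nu)=\big(\varpi\mathcal R(x+\varsigma\nu),\ \varsigma^{-1}(I-\varpi)\mathcal R(x+\varsigma\nu)\big).
$$

Choose $\varsigma>0$ small, and then $\delta\ll\varsigma$. Then $G=(G',G'')$ is arbitrarily $C^{r+1}$-close to $(h(x),0)$.

Let $s:M\to B$ have $C^{r+1}$ norm at most $1$. The map $G'(\cdot,s(\cdot))$ is close to $h$, so it is a diffeomorphism. The graph transform

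$$\mathcal Ts=G''(\cdot,s(\cdot))\circ G'(\cdot,s(\cdot))^{-1}$$

has $C^{r+1}$ norm at most $1/2$. Since $\partial_\nu G$ is small, $(x',\nu')=G(x,\nu)$ satisfies

$$\|\nu'-\mathcal Ts(x')\|\le\tfrac12\|\nu-s(x)\| .$$

So the iterates $\mathcal T^n0$ converge in $C^0$, and by interpolation in $C^r$. The graph of the limit $s$ is invariant. It attracts exponentially by the same inequality.

Thus $\tilde M=\{x+\varsigma s(x):x\in M\}$ is $\mathcal R$-invariant and attracts a neighbourhood exponentially. Every point of the graph is an image under $G$, so $\varpi(x+\varsigma s(x))=x$. Hence $\tilde M$ is an embedded copy of $M$. On it, $\mathcal R$ acts as $\tilde h=G'(\cdot,s(\cdot))$, which is $C^r$-close to $h$.

*The suspension.* Let $\mathcal A$ be the union of the orbits through $\Psi(\tilde M)$. By transversality, shapes near $\mathcal A$ reach the section near $\Psi(\tilde M)$. This proves assertion 1.

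By the last part of Theorem A, a complete orbit in $\mathcal A$ meets $\Psi(B)$ only at its return times. A point of $\mathcal A$ therefore determines the time and place of its next return. Since $\tilde h$ is bijective, the natural continuous map from the suspension with roof function $T$ onto $\mathcal A$ is injective. This proves assertion 2.

*The speed determines the solution.* Let $(\tilde u,\tilde V)$ be the difference of two complete solutions in $\mathcal A$ with the same speed. Duhamel's formula from $t=-\infty$, used in the fixed frame for $V$ and with (5) for $u$, gives

$$
\sup_t\|\tilde V\|_\infty\le\varepsilon^{3/4}\sup_t\|\tilde u\|_\infty,\qquad 
\sup_t\|\tilde u\|_{C^1}\lesssim\varepsilon^{1/4}\sup_t\big(\|\tilde u\|_{C^1}+\|\tilde V\|_\infty\big).
$$

The implied constant is independent of $\varepsilon$, by Lemma 1. So the difference vanishes for small $\varepsilon$.

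The map from $\mathcal A$ to speed functions, with the locally uniform topology, is thus continuous, equivariant and injective. By compactness it is a conjugacy onto its image. ∎

## 6. Proof of Theorem C

Suppose that $\varepsilon_n\to0$, and that $Z_n(t)$ are solutions with $\|Z_n(0)\|\le R$ which do not converge to equilibria. By Lemma 1 they are uniformly bounded, and so are their time derivatives of each order for $t\ge2$.

Let $v_n(t)$ be the value of $V_1$ at $y=0$, and put $g(v)=\hat F(v,\dots,v)$. The differences $V_j-V_1$ decay like $e^{-t/\tau}$. So the speed is $g(v_n(t))+o(1)$ as $n,t\to\infty$. Passing to a subsequence, assume that

$$\liminf_{t\to\infty}v_n(t)\to v_-,\qquad\limsup_{t\to\infty}v_n(t)\to v_+ .$$

Choose $T_n\ge n$ such that, for $t\ge T_n$, the value $v_n(t)$ is within $1/n$ of the interval between its lower and upper limits. By a *limit* we mean a $C^1_{\rm loc}$ subsequential limit of $v_n(t_n+\cdot)$, for any choice of $t_n\ge2T_n$. Every such sequence has a limit, with values in $I=[v_-,v_+]$.

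Put $D=d^2/\tau$. Duhamel's formula in the fixed frame shows that every limit satisfies

$$
v(t)=\int_0^\infty\frac{e^{-s/\tau}}{\tau}\operatorname{erf}\Big(\frac1{2\sqrt{Ds}}\int_{t-s}^tg(v(t'))\,dt'\Big)ds. \tag{16}
$$

The right side increases with the past speeds, and equals $v_*(c)$ when they all equal $c$. Therefore

$$
v_*\Big(\inf_{t'\le t}g(v(t'))\Big)\le v(t)\le v_*\Big(\sup_{t'\le t}g(v(t'))\Big). \tag{17}
$$

Differentiating (16) gives

$$
v'(t)=\int_0^\infty k(t,s)\big[g(v(t))-g(v(t-s))\big]ds, \tag{18}
$$

where $k$ is strictly positive and integrable in $s$.

**Step 1: $v_-=v_+$.** Suppose instead that $v_-<v_+$. Let $v_0$ be any maximizer of $g$ on $I$.

There is a limit with $v(0)=v_0$ and $v'(0)\le0$. If $v_0$ is an interior point, take times at which $v_n$ crosses $v_0$ downwards. If it is an endpoint, take any $t_n$ with $v_n(t_n)\to v_0$; then $v'(0)=0$.

By (18), $g(v(t))=\max_Ig$ for all $t\le0$. By (16), $v(t)=v_*(\max_Ig)$ for all $t\le0$. By (17), no limit exceeds this value. It follows that $v_0=v_+$.

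Thus $v_+$ is the unique maximizer of $g$ on $I$, and $v_+=v_*(g(v_+))$. Moreover, every limit with $v(0)=v_+$ is constant for $t\le0$. The symmetric statements hold for $v_-$.

Fix $w\in(v_-,v_+)$. Choose $t_n\ge2T_n$ with $v_n(t_n)\to v_-$, and let $t_n'$ be the first later time at which $v_n=w$. For fixed $t<0$, the time $t_n'+t$ lies in one of two intervals:

* $[t_n,t_n']$, on which $v_n\le w$;
* $[t_n+t,t_n]$, on which $v_n\to v_-$ uniformly.

So a limit along $t_n'$ has $v(0)=w$ and $v(t)\le w$ for $t\le0$. Apply (17) to this limit and to the symmetric one. With $c_*=v_*^{-1}$, we obtain

$$\min_{[w,v_+]}g\ \le\ c_*(w)\ \le\ \max_{[v_-,w]}g. \tag{19}$$

Since $v_+$ is a maximizer, $g'(v_+)\ge0$. Since $g(v_+)=c_*(v_+)$ and $c_*'>0$, the left inequality in (19) excludes $g'(v_+)=0$. Hence $g'(v_+)>0$.

As the maximizer is unique, both outer terms in (19) equal $g(w)$ for $w$ near $v_+$. So $g=c_*$ on an interval. This contradicts the assumption on $\Gamma_0$.

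**Step 2: convergence.** Put $c_0=g(v_+)$, and define $A,\bar V,b$ with this reference speed. By (16), $v_+=v_*(c_0)$, so $\bar V$ is an equilibrium of (3). Let $\bar Z=(0,\bar V)$. Duhamel's formula for (2), with (4) and (5), gives

$$\lim_{n\to\infty}\limsup_{t\to\infty}\|Z_n(t)-\bar Z\|=0. \tag{20}$$

The linearization of (3) at $\bar V$ is an operator $A_0$ as in (7), with all $\kappa_j$ equal to some $\kappa$. Put $s=\sqrt{1+\lambda/\kappa}$, with $\operatorname{Re}s>0$. The equation $E(\lambda)=0$ becomes

$$s^2+s=\kappa^{-1}\sum_j\alpha_j .$$

It has at most one root with positive real part, and such a root is real and simple.

Let $\mathcal M_T$ be the derivative at $\bar Z$ of $(u,V)\mapsto(0,\Phi_T^0V)$. We obtain an invariant splitting $\mathcal X=\mathcal X_c\oplus\mathcal X_s$ with $\dim\mathcal X_c\le1$; use the maximum norm of this splitting. For a large $T_0$ and all $T\in[T_0,2T_0]$, the operator $\mathcal M_T$ has norm at most $1/4$ on $\mathcal X_s$. On $\mathcal X_c$ it is multiplication by a number at least $1$.

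By Lemma 1, $\|D\Phi_T^{\varepsilon_n}-\mathcal M_T\|\le1/4$ on a fixed ball about $\bar Z$, for all these $T$ and all large $n$. By (20), we can fix such an $n$ for which $Z=Z_n$ eventually stays in that ball. The differences $\Delta_k=Z((k+1)T)-Z(kT)$ then eventually satisfy

$$\|\Delta_{k+1}-\mathcal M_T\Delta_k\|\le\tfrac14\|\Delta_k\| .$$

There are two cases.

* Suppose that $|\Delta_k^c|<\|\Delta_k^s\|$ for all large $k$. Then eventually $\|\Delta_{k+1}\|\le\frac12\|\Delta_k\|$.
* Suppose that $|\Delta_k^c|\ge\|\Delta_k^s\|$ for some large $k$. Then $\Delta^c_{k+1}$ has the sign of $\Delta_k^c$, and $|\Delta^c_{k+1}|\ge\frac34|\Delta_k^c|\ge\|\Delta^s_{k+1}\|$. By induction, the $\mathcal X_c$-coordinate of $Z(kT)$ is eventually monotone. It is also bounded, and its increments dominate $\|\Delta_k\|$.

In both cases $\sum_k\|\Delta_k\|<\infty$, so $Z(kT)$ converges. By continuity of the semiflow, $Z(t+T)-Z(t)\to0$ as $t\to\infty$.

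This holds for every $T\in[T_0,2T_0]$. Hence $Z_\infty=\lim_kZ(kT_0)$ is fixed by all these time-$T$ maps, and is therefore an equilibrium. By continuity again, $Z(t)\to Z_\infty$. This contradicts the choice of $Z_n$. ∎
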